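\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\nA}{\langle A\rangle}

\title{What the path of a supOU process determines:\\
prediction and a Cameron--Martin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $d$-dimensional supOU process every jump $x$ decays according to its own random matrix $A$, and only the sum of the responses is observed. Barndorff-Nielsen and Stelzer asked what results from conditioning on the observed history instead of on the driving L\'evy basis. For bases without Gaussian part we show, under an integrability condition, that the history determines every individual response. Both conditionings then give the same explicit predictive law. This covers every univariate supOU volatility model.

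The condition is sharp. Let the jumps have activity index $\beta$, let the law of $A$ have a density with tail index $\tau$, and put $H=(1+\tau)/\beta$. Then the path determines $A^kx$ for $k\le H$ and nothing more about $A$, and the two conditionings agree if and only if $H\ge d$.

The negative half rests on a Cameron--Martin theorem for these pure-jump processes. For $H<d$ and infinite variation, a square integrable shift gives an equivalent law if it lies in the Sobolev space of order $H+1/2$, and a singular law otherwise. As a consequence, in dimension one long memory can be detected without error from an arbitrarily short path if and only if $H\ge1$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60G10, 60G25, 60G30; secondary 60E07, 60G57, 60H07.

\noindent\emph{Key words and phrases.} Admissible translation, L\'evy bases, long memory, natural filtration, prediction, stochastic volatility, supOU processes.

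\section{Introduction}

The path of an Ornstein--Uhlenbeck-type process $dX_t=AX_t\,dt+dL_t$ gives back its driving noise, because $L_t=X_t-X_0-\int_0^tAX_s\,ds$. For prediction it is therefore immaterial whether one conditions on the past of $X$ or on that of $L$. The superpositions
\begin{equation}\label{eq:supou}
X_t=\int_{M_d^-}\int_{-\infty}^te^{A(t-s)}\Lambda(dA,ds),
\end{equation}
introduced in \cite{BN} for $d=1$ and in \cite{BS} in general, combine jumps with long memory, but admit no such inversion formula. Their noise $\Lambda$ is a random measure indexed by matrices and time, whereas a single $d$-dimensional path is observed.

Barndorff-Nielsen and Stelzer meet this difficulty in \cite[Section 5.2]{BS}. For a stochastic volatility model they compute the law of future prices given the past of $\Lambda$. They single out the choice of the conditioning information as an important question, and describe conditioning on the price history as extremely hard to understand. In this paper we find out when the two conditionings agree.

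Suppose that $\Lambda$ has no Gaussian part. A jump $x$ at time $s$ with matrix $A$ contributes $e^{A(t-s)}x$ for $t\ge s$, and the $k$th derivative of this contribution jumps by $A^kx$. If these singularities can be seen up to order $d$, the whole contribution is known. What may conceal them is the accumulation of small jumps with fast decay. Theorem~\ref{th:recover} gives a general condition under which they remain visible. Now assume that $\nu(\|x\|>r)\asymp r^{-\beta}$ at zero for the L\'evy measure $\nu$, and that $\pi(\|A\|>R)\asymp R^{-\tau}$ at infinity for the law $\pi$ of $A$. Under the regularity assumptions of Section~\ref{sec:cm}, everything is governed by
\begin{equation}\label{eq:H}
H=\frac{1+\tau}{\beta}.
\end{equation}
The singularities of order $k\le H$ are visible, including the critical order. If $H<d$, the others stay hidden even from an observer of the entire past and future. The reason is that $X$ then reacts to deterministic shifts like a Gaussian process of smoothness $H$, although it has no Gaussian part and all its jumps can be seen.

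The literature on supOU processes has treated mixing and weak dependence \cite{FS,CS}, limit theorems \cite{GLT} and path regularity \cite{GKS}. The semimartingale property in the filtration of $\Lambda$ is characterized in \cite{BR}. Recovery of the noise has been studied for moving averages with one deterministic kernel \cite{BSch,Sauri}, where it can be done by linear operations. Admissible translations of stable processes are investigated in \cite{Zinn,MC}. We know of no earlier description of the natural filtration or of the admissible translations of a supOU process. Our threshold resembles the rigidity and tolerance of point processes in the sense of \cite{GP}.

Several ideas in the proofs are borrowed. Integration by parts through moving the marks of a Poisson measure goes back to Bismut \cite{Bis}. Removing a perturbation by successive adapted corrections is in the spirit of Hairer and Mattingly \cite{HM}; here the corrections run over scales instead of time. Our test for singularity is modelled on Shepp's theorem \cite{Shepp}, and the passage from continuity to equivalence by a convolution argument has a one-dimensional precedent in \cite{HT}.

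Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:main} we prove the recovery theorem and the Cameron--Martin theorem, deduce the threshold, and turn to long memory. Positive semi-definite processes are the subject of Section~\ref{sec:psd}, and Section~\ref{sec:appl} returns to the question about prices.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $M_d^-$ for the real $d\times d$ matrices whose eigenvalues have negative real parts, $\mathbb S_d$ for the symmetric matrices and $A^*$ for the adjoint. Norms are Euclidean or operator norms, and $\nA=1\vee\|A\|$. The letters $c,C$ denote positive constants that may change from line to line.

With $\hat f(\lambda)=\int e^{-i\lambda t}f(t)\,dt$, the Sobolev space $\W^\sigma$ consists of the $f\in L^2(\R;\R^d)$ such that
\[
\|f\|_\sigma^2=\int(1+|\lambda|)^{2\sigma}\|\hat f(\lambda)\|^2\,d\lambda<\infty .
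\]
We only use $\sigma>1/2$ and take continuous representatives, so that $\sup\|f\|\le C\|f\|_\sigma$.

Laws of processes are defined on the cylinder $\sigma$-algebra, and filtrations are completed. We say that $V$ is \emph{determined} by $O$ if $V$ is almost surely equal to a measurable function of $O$. A process that is continuous in probability is determined by its values at rational times.

\subsection{SupOU processes and Poisson integrals}

Throughout, $\Lambda$ is an $\R^d$-valued L\'evy basis on $M_d^-\times\R$ with generating quadruple $(\gamma,0,\nu,\pi)$, where $\nu\ne0$ and $\pi$ is a probability measure. Its underlying L\'evy process is $L$, and $\mathcal C(u)=\log E e^{iu^*L_1}$. We assume the existence conditions of \cite[Theorem 3.1 or Proposition 3.5]{BS}. That is, $\int_{\|x\|>1}\ln\|x\|\,\nu(dx)<\infty$,
\[
\|e^{At}\|\le\kappa(A)e^{-\rho(A)t},\qquad t\ge0,
\]
with measurable $\kappa\ge1$ and $\rho>0$, and either $\int\kappa^2/\rho\,d\pi<\infty$, or $L$ has finite variation and $\int\kappa/\rho\,d\pi<\infty$. Necessarily $\rho(A)\le\|A\|$. The process \eqref{eq:supou} is stationary and continuous in probability. We denote by $\F_t^X$ and $\F_t^\Lambda$ the $\sigma$-algebras generated by $X$ and $\Lambda$ up to time $t$.

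Let $\mu$ be the Poisson measure of the L\'evy--It\^o decomposition of $\Lambda$. It has points $z=(x,A,s)$ and intensity $m=\nu\times\pi\times\mathrm{Leb}$. The \emph{shot} of $z$ is the function
\[
\phi_z(t)=e^{A(t-s)}x\,1_{\{t\ge s\}},
\]
and its \emph{$k$-jet} is $(x,Ax,\dots,A^kx)$. Let $\mu^{[k]}$ be the point process of the times $s$ marked by their $k$-jets. We call $k$ \emph{sufficient} if the function $t\mapsto e^{At}x$ is, $\nu\times\pi$-almost everywhere, a measurable function of the $k$-jet. The order $d$ is always sufficient, because the first linear relation among $x,Ax,\dots,A^dx$ yields all $A^jx$ by recursion.

For a vector-valued $g$ with $[g]:=\int(1\wedge\|g\|^2)\,dm<\infty$ put
\[
I(g)=\int_{\|g\|\le1}g\,d(\mu-m)+\int_{\|g\|>1}g\,d\mu .
\]
The map $I$ is linear up to additive constants, and adding a point $z$ to $\mu$ adds $g(z)$ to $I(g)$. The difference $X_t-I(\phi_\cdot(t))$ is a constant vector. Chebyshev's inequality and the L\'evy--Khintchine formula give
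\begin{equation}\label{eq:basic}
P(\|I(g)\|>\delta)\le(1+\delta^{-2})[g],\qquad
|Ee^{iu^*I(g)}|\ge e^{-2[g]}\quad\text{for }\|u\|\le1 .
\end{equation}
We also use Mecke's formula $E\int h(z,\mu)\mu(dz)=\int Eh(z,\mu+\delta_z)\,m(dz)$. For bounded $F$, $D_zF=F(\mu+\delta_z)-F(\mu)$ and $h\in L^2(m)$, one has
\begin{equation}\label{eq:mecke}
E\Big(F\int h\,d(\mu-m)\Big)=\int h(z)\,E(D_zF)\,m(dz),\qquad
\operatorname{var}F\le\int E(D_zF)^2\,m(dz).
\end{equation}
The identity follows from Mecke's formula, and the inequality is the Poincar\'e inequality; see \cite[Theorems 4.1 and 18.7]{LP}.

The first lemma extracts a signal from noise that need not tend to zero.

\begin{Lemma}\label{le:average}
Let $g_n\to0$ $m$-almost everywhere and $\sup_n[g_n]<\infty$. After passing to a subsequence, the following holds. If $\|u\|\le1$ and $V_n$ are random vectors with $e^{iu^*V_n}\to\zeta$ almost surely, then
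\[
\frac1n\sum_{l=1}^n\frac{\exp\big(iu^*(V_l+I(g_l))\big)}{E\exp(iu^*I(g_l))}\to\zeta\qquad\text{almost surely.}
\]
\end{Lemma}

\begin{proof}
By dominated convergence we can choose inductively a subsequence and increasing sets $E_n$ of finite measure such that $[g_n1_{E_{n-1}}]+[g_n1_{E_n^c}]\le2^{-n}$. The variables $I(g_n1_{E_n\setminus E_{n-1}})$ are independent. By \eqref{eq:basic} and the Borel--Cantelli lemma, their differences from $I(g_n)$ tend to zero almost surely. The denominators are bounded away from zero by \eqref{eq:basic}. Now apply the strong law for bounded independent variables.
\end{proof}

Fix $t_0\in\R$ and $r>0$ with $\nu(\|x\|>r)>0$. The first point $(\sx,\sA,S)$ of $\mu$ with $S>t_0$ and $\|\sx\|>r$ is called a \emph{tagged point}. Every point is tagged for some rational $t_0,r$. Under $P_{s_0}=P(\,\cdot\mid S=s_0)$ we have
\[
\mu=\delta_{(\sx,\sA,s_0)}+\mu',\qquad X=\phi_{(\sx,\sA,s_0)}+X' .
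\]
Here $\mu'$ is independent of $(\sx,\sA)$, and a prime indicates that a functional is evaluated at $\mu'$. The law of $\mu'$ is that of $\mu$ conditioned on an event of positive probability, namely the absence of points with $\|x\|>r$ in $(t_0,s_0)$. Hence almost sure statements and limits in probability carry over from $\mu$ to $\mu'$. In particular, under $P_{s_0}$ the values of $X$ at rational times determine $\phi_{(\sx,\sA,s_0)}(t)+X'_t$ for every $t\ne s_0$.

\begin{Lemma}\label{le:tag}
Let $O$ take values in a standard Borel space. If a random vector $V$ is determined by $O$ under $P_{s_0}$ for almost every $s_0$, then it is determined by $(S,O)$ under $P$.
\end{Lemma}

\begin{proof}
We may take $V$ bounded. Write $E(V\mid S,O)=g(S,O)$. Testing on a countable generating algebra shows that, for almost every $s_0$, $g(s_0,O)$ is the $P_{s_0}$-conditional expectation of $V$ given $O$. It therefore equals $V$.
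\end{proof}

\section{The information in a multidimensional supOU path}\label{sec:main}

\subsection{Recovery of the shots and prediction}

Let $\beta\in(0,2]$ be such that $\nu(\|x\|>r)=O(r^{-\beta})$ as $r\downarrow0$. One can always take $\beta=2$, and $\beta=1$ if $L$ has finite variation.

\begin{Theorem}\label{th:recover}
Let $k\ge0$ be an integer and assume that
\begin{equation}\label{eq:V}
\liminf_{R\to\infty}\frac1R\int_{M_d^-}\frac{\kappa(A)^\beta\nA}{\rho(A)}\,(\nA\wedge R)^{k\beta}\,\pi(dA)<\infty .
\end{equation}
\begin{enumerate}
\item[\rm(i)] On every open time interval, the restriction of $X$ determines that of $\mu^{[k]}$.
\item[\rm(ii)] If $k$ is sufficient, then $\F^X_t$ is generated by the shots of the points with $s\le t$. The conditional laws of $(X_v)_{v>t}$ given $\F_t^X$ and given $\F_t^\Lambda$ coincide. In particular, for $v>t$,
\[
E\big(e^{iu^*X_v}\mid\F_t^X\big)=\exp\Big(iu^*X_v^{(t)}+\int_{M_d^-}\int_0^{v-t}\mathcal C(e^{A^*s}u)\,ds\,\pi(dA)\Big),
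\]
where $X_v^{(t)}=\int_{M_d^-}\int_{-\infty}^te^{A(v-s)}\Lambda(dA,ds)$ is $\F_t^X$-measurable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition \eqref{eq:V} implies the same condition for all smaller orders. It also implies that $\kappa^\beta\nA/\rho$, and hence $\kappa^\beta$ and $\kappa^\beta/\rho$, are $\pi$-integrable. The choice of $\beta$ and the logarithmic moment give
\begin{equation}\label{eq:nu}
\begin{aligned}
&\int(1\wedge y\|x\|)^2\nu(dx)\le Cy^\beta,&&y\ge1,\\
&\Xi(y):=\int_0^\infty\!\!\int(1\wedge ye^{-v}\|x\|)^2\nu(dx)\,dv\le C(1+y^\beta),&&y>0 .
\end{aligned}
\end{equation}

\emph{Step 1: the jumps.} Call a point large if $\kappa(A)\|x\|>1$, and small otherwise. Large points arrive at a finite rate. For each $t$, the sum of $\kappa(A)\|x\|e^{-\rho(A)(t-s)}$ over the large points with $s\le t$ is finite almost surely, since the $m$-integral of these terms, truncated at one, is at most $2\int\Xi(\kappa)/\rho\,d\pi$. So the sum $X^1$ of their shots is c\`adl\`ag and jumps exactly at these points.

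Let $X^2$ and $L^2$ be the compensated contributions of the small points to $X$ and $L$. Then $X-X^1-X^2$ is constant. By \eqref{eq:nu}, an increment of $X^2-L^2$ over an interval of length $\varepsilon$ has second moment at most
\[
C\int\kappa(A)^\beta\big(\varepsilon+\rho(A)^{-1}\big)(1\wedge\varepsilon\|A\|)^2\,\pi(dA)=o(\varepsilon),
\]
by dominated convergence. Thus, on a bounded interval, the largest increment of $X^2-L^2$ along the grid $n^{-1}\mathbb Z$ tends to zero in probability. The c\`adl\`ag process $X^1+L^2$ has jump measure $\mu^{[0]}$. For every continuous $h$ with compact support in $\R\times(\R^d\setminus\{0\})$ it follows that
\[
\sum_lh\big(l/n,X_{l/n}-X_{(l-1)/n}\big)\to\int h\,d\mu^{[0]}\qquad\text{in probability.}
\]
This proves (i) for $k=0$.

\emph{Step 2: corrected differences.} Let $K>k\ge1$. For a window $J=[t,t+\varepsilon]$ consider $\Delta_Jf=\sum_lw_lf(t+\varepsilon u_l)$. Here the finitely many nodes $u_l\in[0,1]$ and weights $w_l$ are fixed, and $\Delta_J$ annihilates all polynomials of degree less than $K$. Put
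\[
p_{z,J}(v)=1_{\{v\ge s\}}\sum_{j<k}\frac{(v-s)^j}{j!}A^jx
\]
if $s\in J$ and $\varepsilon^j\|A^jx\|\le\|x\|$ for all $j<k$, and $p_{z,J}=0$ otherwise. This function depends only on $s$ and the $(k-1)$-jet. With $G_J(z)=\Delta_J(\phi_z-p_{z,J})$ we have
\begin{equation}\label{eq:stat}
\Delta_JX-I(\Delta_Jp_{\cdot,J})=I(G_J)+\text{constant}
\end{equation}
and
\begin{equation}\label{eq:local}
\|G_J(z)\|\le C\kappa(A)\|x\|\Big((1\wedge\varepsilon\|A\|)^k1_{\{s\in J\}}
+(1\wedge\varepsilon\|A\|)^Ke^{-\rho(A)(t-s)}1_{\{s<t\}}\Big).
\end{equation}
For $\varepsilon\|A\|\le1$ this is Taylor's formula, of order $k$ if $s\in J$ and of order $K$ if $s<t$. For $\varepsilon\|A\|>1$ it follows from the bound on $e^{At}$ and from $\|p_{z,J}\|\le e\|x\|$ on $J$.

\emph{Step 3: induction on $k$.} Assume (i) for $k-1$. Take a tagged point with $t_0$ in the observation interval, and work under $P_{s_0}$ for $s_0$ in that interval. Let $K\ge k+1/\beta$. Choose $k+1$ nodes above $1/2$ and weights with
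\[
\sum_{u_l>1/2}w_l(u_l-1/2)^j=k!\,1_{\{j=k\}},\qquad 0\le j\le k .
\]
Then choose $K$ nodes below $1/2$ and weights so that polynomials of degree less than $K$ are annihilated. Both choices amount to solving a Vandermonde system. For the window $J$ of length $\varepsilon$ centred at $s_0$,
\[
V_\varepsilon:=\varepsilon^{-k}\Delta_J\phi_{(\sx,\sA,s_0)}\to\sA^k\sx\qquad\text{as }\varepsilon\downarrow0 .
\]
Put $g_\varepsilon=\varepsilon^{-k}G_J$. By \eqref{eq:stat} for $\mu'$ and the induction hypothesis, the observed path determines $V_\varepsilon+I'(g_\varepsilon)$ for all small $\varepsilon$.

By \eqref{eq:local}, $g_\varepsilon(z)\to0$ whenever $s\ne s_0$. With $R=1/\varepsilon\ge1$, \eqref{eq:local} and \eqref{eq:nu} give
\begin{align*}
[g_\varepsilon]&\le\frac CR\int\kappa^\beta(\nA\wedge R)^{k\beta}\,d\pi
+\int\frac1\rho\,\Xi\Big(C\kappa\,(\nA\wedge R)^k(1\wedge\nA/R)^{K-k}\Big)\,d\pi\\
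&\le C+\frac CR\int\frac{\kappa^\beta\nA}{\rho}(\nA\wedge R)^{k\beta}\,d\pi ,
\end{align*}
where we used $(K-k)\beta\ge1$. By \eqref{eq:V} this is bounded along a sequence $\varepsilon\downarrow0$. Lemma~\ref{le:average} shows that the path determines $\exp(iu^*\sA^k\sx)$ under $P_{s_0}$ for all rational $u$ in the unit ball. Hence it determines $\sA^k\sx$. Lemma~\ref{le:tag}, together with Step 1, which supplies $S$, completes the induction.

\emph{Step 4: prediction.} If $k$ is sufficient, (i) shows that the shots starting before $t$ are $\F_t^X$-measurable. Almost surely no shot starts at $t$. Conversely, these shots determine $X_v$ for $v\le t$ and $X_v^{(t)}$ for $v>t$. Since $(X_v-X_v^{(t)})_{v>t}$ is independent of $\F^\Lambda_t$, (ii) follows.
\end{proof}

\begin{Remark}\label{re:moment}
(i) Condition \eqref{eq:V} holds if $\int\kappa^\beta\nA^{1\vee k\beta}/\rho\,d\pi<\infty$. For the Gamma specifications of \cite[Examples 3.1, 3.2 and 3.4]{BS} it therefore holds for every $k$ and every $\nu$. For $d=k=1$ and finite variation it holds for every $\pi$.

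(ii) For finite variation and sufficiently many moments of $\pi$ there is a simpler route: subtract the jumps, differentiate by means of \cite[Theorem 3.12]{BS}, and repeat. The argument above also covers infinite variation and the critical case below.
\end{Remark}

\subsection{A Cameron--Martin theorem}\label{sec:cm}

We now assume that there are $\beta\in(0,2)$ and $\tau>0$ with the following properties, together called (S).
\begin{enumerate}
\item[(S1)] $\nu(\|x\|>r)\le Cr^{-\beta}$ for all $r>0$, and $\nu(\|x\|>r)\ge cr^{-\beta}$ for all small $r$.
\item[(S2)] $\|e^{At}\|\le Ce^{-c\|A\|t}$ for $t\ge0$, $\pi$-almost surely, $\int\|A\|^{-1}\pi(dA)<\infty$, and $\pi(\|A\|>R)\le CR^{-\tau}$ for all $R>0$.
\item[(S3)] $\pi$ has a Lebesgue density, which is at least $c\|A\|^{-d^2-\tau}$ for all large $A$ in some nonempty open cone in $M_d^-$.
\end{enumerate}
No smoothness of $\nu$ is required. The behaviour of $\pi$ near zero, which governs the memory, is essentially free. We define $H$ by \eqref{eq:H} and put $\sigma=H+1/2$. By (S2), the expression in \eqref{eq:V} is bounded in $R\ge1$ whenever $k\le H$.

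\begin{Theorem}\label{th:cm}
Assume {\rm(S)} and let $f:\R\to\R^d$.
\begin{enumerate}
\item[\rm(i)] Let $H<d$ and $f\in\W^\sigma$. Then there is a random variable $\delta$ with $E\delta^2\le C\|f\|_\sigma^2$ such that
\begin{equation}\label{eq:ibp}
E\,\partial_fF(X)=E(F(X)\delta)
\end{equation}
for all cylinder functions $F$ of class $C_b^1$. Consequently,
\begin{equation}\label{eq:tv}
\|\operatorname{Law}(X+f)-\operatorname{Law}(X)\|_{\rm TV}\le C\|f\|_\sigma .
\end{equation}
\item[\rm(ii)] If in addition $\beta\ge1$, the laws of $X+f$ and $X$ are equivalent.
\item[\rm(iii)] The two laws are singular if $H<d$ and $f$ is square integrable but not in $\W^\sigma$. They are also singular if $H\ge d$ and $f\ne0$.
\end{enumerate}
\end{Theorem}

Since times and sizes of jumps are visible, a continuous shift must be produced by moving the matrices alone. We use the matrices of size $a$ to reproduce the frequencies of $f$ up to order $a$. This is right on average. The random error is handed to the matrices of size $2a$, and so on.

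\begin{proof}[Proof of Theorem \ref{th:cm}(i)]
\emph{Step 1: building blocks.} Choose a closed ball $\mathcal K$ in the cone of (S3), so small that the sets $2^j\mathcal K$ are disjoint. Let $dB$ be the uniform probability on $\mathcal K$, and let $\chi\not\equiv0$ be a smooth real function supported in its interior. For a unit vector $u$ define $\ell=\ell(u,B)\in\R^d$ by
\[
\ell^*w=\det(u,Bu,\dots,B^{d-2}u,w),
\]
with $\ell=1$ if $d=1$. Since $\ell^*B^ju=0$ for $0\le j\le d-2$,
\begin{equation}\label{eq:fix}
(B+w\ell^*)^ju=B^ju\qquad\text{for }0\le j\le d-1\text{ and all }w\in\R^d .
\end{equation}
Define the matrix $\psi(u,B;t)$ by
\[
\psi(u,B;t)w=1_{\{t\ge0\}}\,\chi(B)\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}e^{(B+\varepsilon w\ell^*)t}u .
\]
Its derivatives in $t$ decay exponentially, and by \eqref{eq:fix} those of order less than $d$ vanish at $0$. Hence, uniformly in $u$ and $B$,
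\begin{equation}\label{eq:psi}
\|\hat\psi(u,B;\lambda)\|\le C(1+|\lambda|)^{-d-1}.
\end{equation}
From $\int_0^\infty e^{Bt}dt=-B^{-1}$ we get $\hat\psi(u,B;0)=\chi(B)(\ell^*B^{-1}u)B^{-1}$. Moreover, $\ell^*B^{-1}u=\pm\det(u,\dots,B^{d-1}u)/\det B$ is nonzero for almost every $B$. By continuity and compactness there is thus a $\lambda_0>0$ such that $Q(u;\lambda)=\int\hat\psi\hat\psi^*\,dB$ is uniformly positive definite for $|\lambda|\le\lambda_0$. On that range $\psi^\sharp=\hat\psi^*Q^{-1}$ and its $B$-derivatives are bounded, and
\begin{equation}\label{eq:dual}
\int\hat\psi(u,B;\lambda)\,\psi^\sharp(u,B;\lambda)\,dB=I_d .
\end{equation}

\emph{Step 2: successive corrections.} Let $a_j=2^ja_0$ with $a_0\ge1$ large, and let $N\ge1$ be fixed later. Put $r_j=(c/N)^{1/\beta}a_j^{-H}$ with $c$ small, and let $\nu_j$ be the normalized restriction of $\nu$ to $\{\|x\|>r_j\}$. By (S1) and (S3), $m$ dominates the image of
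\[
m_j(dx,dB,ds)=Na_j\,\nu_j(dx)\,dB\,ds
\]
under $(x,B,s)\mapsto(x,a_jB,s)$. These images have disjoint supports. So we may construct $\mu$ from independent Poisson measures $\mu_j$ with intensities $m_j$ and an independent remainder. We write $u=x/\|x\|$.

Start with $f_0=f$. Given $f_j\in\W^\sigma$, depending only on $\mu_0,\dots,\mu_{j-1}$, define the $\R^d$-valued function $\eta_j(u,B;s)$ through its Fourier transform in $s$:
\begin{equation}\label{eq:eta}
\hat\eta_j(u,B;\lambda)=N^{-1}\psi^\sharp(u,B;\lambda/a_j)\,\hat f_j(\lambda)\,1_{\{|\lambda|\le\lambda_0a_j\}} .
\end{equation}
Then set
\[
T_j(t)=\int\psi\big(u,B;a_j(t-s)\big)\,\eta_j(u,B;s)\,\mu_j(dx,dB,ds),\qquad f_{j+1}=f_j-T_j .
\]
For each $t$ the integrand is $m_j$-integrable by the Cauchy--Schwarz inequality. By \eqref{eq:dual}, the conditional mean of $T_j$ has Fourier transform $\hat f_j1_{\{|\lambda|\le\lambda_0a_j\}}$. The difference between $T_j$ and this mean is a compensated Poisson integral. Its integrand is square integrable with values in $\W^\sigma$, by \eqref{eq:psi} and $\sigma<d+1/2$.

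Let $e_j(\lambda)=E\|\hat f_j(\lambda)\|^2$ and $M_j=\int_{|\lambda|\le\lambda_0a_j}e_j\,d\lambda$. Plancherel's theorem gives
\begin{equation}\label{eq:etabound}
E\int\big(\|\eta_j\|^2+\|\partial_B\eta_j\|^2\big)\,dm_j\le CN^{-1}a_jM_j .
\end{equation}
The Poisson isometry and \eqref{eq:psi} therefore yield
\[
e_{j+1}\le e_j1_{\{|\lambda|>\lambda_0a_j\}}+CN^{-1}M_jq_j,\qquad
q_j(\lambda)=a_j^{-1}(1+|\lambda|/a_j)^{-2d-2},
\]
with $C$ independent of $N$. By iteration, for $j\ge1$,
\begin{equation}\label{eq:iterate}
e_j\le\Big(e_0+\frac CN\sum_{i<j-1}M_iq_i\Big)1_{\{|\lambda|>\lambda_0a_{j-1}\}}+\frac CNM_{j-1}q_{j-1} .
\end{equation}
Integrating over $|\lambda|\le\lambda_0a_j$ gives
\[
M_j\le\int_{\lambda_0a_{j-1}<|\lambda|\le\lambda_0a_j}e_0\,d\lambda+\frac CN\sum_{i<j}2^{-(2d+1)(j-i)}M_i .
\]
Multiply by $a_j^{2\sigma}$ and sum. As $2\sigma<2d+1$, we obtain
\[
\sum_{j\le n}a_j^{2\sigma}M_j\le C\|f\|_\sigma^2+\frac{C_1}N\sum_{j\le n}a_j^{2\sigma}M_j,
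\]
with $C_1$ independent of $N$ and $n$. Fixing $N\ge2C_1$, we conclude that
\begin{equation}\label{eq:energy}
\sum_{j\ge0}a_j^{2\sigma}M_j\le C\|f\|_\sigma^2 .
\end{equation}
Finally, $\int(1+|\lambda|)^{2\sigma}q_i\,d\lambda\le Ca_i^{2\sigma}$. So \eqref{eq:iterate}, \eqref{eq:energy} and dominated convergence show that $E\|f_j\|_\sigma^2\to0$.

\emph{Step 3: integration by parts.} Consider the vector field on $\mathcal K$ given by
\[
v_j(x,B,s)=\|x\|^{-1}\chi(B)\,\eta_j(u,B;s)\,\ell(u,B)^* .
\]
The derivative of $\phi_{(x,a_jB,s)}$ with respect to $B$ along $v_j$ is exactly the integrand of $T_j$. Let $E_j$ be the expectation given $\mu_0,\dots,\mu_{j-1}$, and put
\[
\Phi(x,B,s)=E_j\big(F(X+\phi_{(x,a_jB,s)})-F(X)\big),\qquad
\delta_j=-\int\operatorname{div}_Bv_j\,d(\mu_j-m_j).
\]
Since $F$ is bounded and Lipschitz, $\Phi\in L^2(m_j)$. Mecke's formula, integration by parts in $B$ and \eqref{eq:mecke} give
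\[
E_j\,\partial_{T_j}F(X)=\int\partial_B\Phi\cdot v_j\,dm_j=-\int\Phi\,\operatorname{div}_Bv_j\,dm_j=E_j(F(X)\delta_j).
\]
The $\delta_j$ are martingale differences, and by \eqref{eq:etabound}
\[
E\delta_j^2\le Cr_j^{-2}a_jM_j\le Ca_j^{2H+1}M_j=Ca_j^{2\sigma}M_j .
\]
By \eqref{eq:energy}, $\delta=\sum_j\delta_j$ converges in $L^2$ and $E\delta^2\le C\|f\|_\sigma^2$. As $\sum_{j<n}T_j=f-f_n$ and $E\|f_n\|_\sigma^2\to0$, we get \eqref{eq:ibp}. One may replace $\delta$ by $E(\delta\mid X)$, so the construction of $\mu$ plays no role in the statement. Applying \eqref{eq:ibp} to $F(\cdot+yf)$ and integrating over $y\in[0,1]$ gives $|EF(X+f)-EF(X)|\le\sup|F|\,E|\delta|$, which implies \eqref{eq:tv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cm}(ii)]
Write $X=Y+Y^\flat$ in law, with independent supOU processes generated by $(\gamma/2,0,\nu/2,\pi)$. Both satisfy (S). Let $P(X\in\mathcal N)=0$ and $G(y)=P(y+Y^\flat\in\mathcal N)$. Then $G(Y)=0$ almost surely, and $|G(y+h)-G(y)|\le C\|h\|_\sigma$ by \eqref{eq:tv}.

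We construct a process $\tilde Y$ whose law is absolutely continuous with respect to that of $Y$ and for which $E\|\tilde Y-Y-f\|_\sigma$ is arbitrarily small. Then $G(\tilde Y)=0$ almost surely, and hence $P(X+f\in\mathcal N)=EG(Y+f)=0$. The same argument for $-f$ gives equivalence.

By density we may assume that $\hat f$ vanishes outside $[-\lambda_0a,\lambda_0a]$ for some large $a$. Define $\eta$ by \eqref{eq:eta} with $f,a,1$ in place of $f_j,a_j,N$. Both $\eta$ and $\partial_B\eta$ are bounded, and they are square integrable in $s$ uniformly in $(u,B)$. For some $b>0$, the Poisson measure of $Y$ contains an independent part with points $(x,aB,s)$ and intensity $b\,\nu(dx)\,dB\,ds$. Since $\beta\ge1$,
\[
n_r:=\frac ba\int_{r<\|x\|\le1}\|x\|\,\nu(dx)\to\infty\qquad\text{as }r\downarrow0 .
\]
For the finitely many points of this part with $r<\|x\|\le1$ and $|s|\le T$, replace $B$ by $B+n_r^{-1}\chi\eta\ell^*$. Call the resulting process $\tilde Y$. For small $r$ the replacement is a diffeomorphism of $\mathcal K$ for every $(x,s)$. So the law of the modified Poisson measure, and with it that of $\tilde Y$, is absolutely continuous.

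By \eqref{eq:fix} and Taylor's formula, the shot of such a point changes by
\[
n_r^{-1}\|x\|\,\psi\big(u,B;a(\cdot-s)\big)\,\eta(u,B;s)
\]
plus a remainder of $\W^\sigma$-norm at most $Cn_r^{-2}\|x\|\|\eta\|^2$. The expected sum of the norms of the remainders is $O(n_r^{-1})$. The sum of the displayed terms has variance $O(n_r^{-2})$ in $\W^\sigma$. Both bounds are uniform in $T$. By \eqref{eq:dual} and the definition of $n_r$, the mean of that sum tends to $f$ in $\W^\sigma$ as $T\to\infty$, because convolution with $\psi(u,B;a\,\cdot)$ is bounded from $L^2$ to $\W^\sigma$. It remains to take first $r$ small and then $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cm}(iii)]
Let $Z$ be a fair $\{0,1\}$-valued variable independent of $\mu$, and let $O=X+Zf$. Suppose that the laws are not singular, that is, that $O$ does not determine $Z$. Then $f$ is continuous, since every sequence $t_n\to t$ has a subsequence with $X_{t_n}\to X_t$ almost surely.

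\emph{Step 1: $O$ determines $\mu^{[k]}$ for $k\le H$.} We follow the proof of Theorem~\ref{th:recover}. Its Step 1 is unaffected by a continuous $f$. Suppose that $O$ determines $\mu^{[k-1]}$. Fix any $s_0$ and use the windows and the functions $g_\varepsilon$ of its Step 3, for which now $\sup_{\varepsilon\le1}[g_\varepsilon]<\infty$. By \eqref{eq:stat}, $O$ determines $Zy_\varepsilon+I(g_\varepsilon)$, where $y_\varepsilon=\varepsilon^{-k}\Delta_Jf$.

If $y_\varepsilon\not\to0$, there are a $u$ in the unit ball and a sequence $\varepsilon\downarrow0$ along which $e^{iu^*y_\varepsilon}$ has a limit other than $1$. Then $O$ determines $Z$ by Lemma~\ref{le:average}, which we excluded. So $y_\varepsilon\to0$ for every $s_0$. Step 3 of that proof now applies to $O$, with $V_\varepsilon+Zy_\varepsilon$ in place of $V_\varepsilon$, and yields $\mu^{[k]}$.

If $H\ge d$, it follows that $O$ determines $X$ and hence $Zf$. Thus $f=0$. From now on let $H<d$ and let $f$ be square integrable but not in $\W^\sigma$.

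\emph{Step 2: a variance bound.} Take $k=\lceil H\rceil$ and an integer $K>k$ with $K\beta>2+\tau$. For a window $J$ of length $\varepsilon$, let $\Delta_J$ be the $K$th difference with step $\varepsilon/K$. Put $g_J=\varepsilon^{-H}G_J$ and $\theta_J=\varepsilon^{-H}\Delta_Jf$. As $k-1<H$, Step 1 and \eqref{eq:stat} show that $O$ determines
\[
\zeta_J=I(g_J)+Z\theta_J .
\]
For $h\in[1/2,1]$ and $t_1\in[0,h]$, the \emph{grid} with these parameters consists of the windows $t_1+h2^{-j}[n,n+1]$ with level $j\ge0$ and $n\in\mathbb Z$. We claim that, for every grid, all $y>0$ and all finitely supported real families $(b_J)$,
\begin{equation}\label{eq:bessel}
\int\Big(\sum_J|b_J|\,(1\wedge y\|g_J\|)\Big)^2dm\le Cy^\beta\sum_Jb_J^2 .
\end{equation}
The shell $2^i\le\|A\|<2^{i+1}$, $i\in\mathbb Z$, has $\pi$-measure at most $C2^{-i\tau}$. For $l\in\mathbb Z$ and $z$ in this shell, let $S_l(z)$ be the part of the sum on the left that comes from level $j=i+l$. Insert \eqref{eq:local} with $\kappa=C$ and $\rho=c\|A\|$. Then apply Minkowski's inequality in $L^2(\nu)$, using $\int(1\wedge q\|x\|)^2\nu(dx)\le Cq^\beta$, which holds for all $q>0$ by (S1).

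Two integrals in $s$ remain. The windows of level $j$ do not overlap, so $\int(\sum|b_J|1_J)^2ds\le2^{-j}\sum b_J^2$. If $t_J$ denotes the left endpoint of $J$, the Cauchy--Schwarz inequality gives
\[
\int\Big(\sum|b_J|e^{-c2^i|t_J-s|}\Big)^2ds\le C2^{-i}(1+2^l)\sum b_J^2 ,
\]
where all sums run over level $j$. Using $H\beta=1+\tau$ and summing over $i$, we arrive at
\[
\int S_l^2\,dm\le Cy^\beta\Big(2^{l\tau}(1\wedge2^{-l})^{k\beta}+2^{l(1+\tau)}(1+2^l)(1\wedge2^{-l})^{K\beta}\Big)\sum_Jb_J^2 .
\]
Since $\tau>0$, $k\beta\ge1+\tau$ and $K\beta>2+\tau$, the bracket decays geometrically as $l\to\pm\infty$. Minkowski's inequality in $l$ proves \eqref{eq:bessel}.

\emph{Step 3: the test.} Keep only one coordinate in which $f$ has infinite Sobolev norm. Let $\Delta_\varepsilon f(t)=\Delta_{[t,t+\varepsilon]}f$. If we average $\sum_J\theta_J^2$ over $t_1\in[0,h]$ and then integrate with respect to $dh/h$, we obtain
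\[
\int_0^1\varepsilon^{-2\sigma-1}\|\Delta_\varepsilon f\|_{L^2}^2\,d\varepsilon\ge c\int_{|\lambda|\ge1}|\lambda|^{2\sigma}|\hat f(\lambda)|^2\,d\lambda=\infty .
\]
So there are finite subsets of grids on which $\Theta=\sum\theta_J^2$ is arbitrarily large.

By \eqref{eq:bessel}, $[yg_J]\le Cy^\beta$. By \eqref{eq:basic}, $I(g_J)$ therefore lies within distance $1/y$ of a constant with probability at least $1-Cy^\beta$. If the $\theta_J$ were unbounded, single statistics $\zeta_J$ would distinguish $Z=0$ from $Z=1$ with arbitrarily small error. Hence there is a $u\in(0,1]$ with $|u\theta_J|\le1$ for all $J$.

Write $Ee^{iuI(g_J)}=\varrho_Je^{i\alpha_J}$, where $\varrho_J\ge c$ by \eqref{eq:basic}. On a finite subset of a grid put
\[
T=\sum_J\theta_J\sin(u\zeta_J-\alpha_J).
\]
Its mean is $0$ given $Z=0$, and $\sum\varrho_J\theta_J\sin(u\theta_J)\ge c\Theta$ given $Z=1$. By \eqref{eq:mecke} and \eqref{eq:bessel}, both conditional variances are at most $C\Theta$. As $\Theta\to\infty$, Chebyshev's inequality gives tests whose errors tend to zero. So the laws are singular, a contradiction.
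\end{proof}

\subsection{The threshold for observability}

We can now say exactly what the path reveals about the matrix attached to a jump.

\begin{Theorem}\label{th:threshold}
Assume {\rm(S)} and let $k=\lfloor H\rfloor$.
\begin{enumerate}
\item[\rm(i)] On every open interval, $X$ determines the times and $k$-jets of all points.
\item[\rm(ii)] Let $k<d$ and let $(\sx,\sA,S)$ be a tagged point. Almost surely, the conditional law of $\sA$ given $(X_t)_{t\in\R}$ is absolutely continuous with respect to its conditional law given $(\sx,\dots,\sA^k\sx)$. In particular, given the whole path, $\sA^{k+1}\sx$ has a Lebesgue density.
\item[\rm(iii)] The conditional laws of $(X_v)_{v>t}$ given $\F_t^X$ and given $\F_t^\Lambda$ coincide if and only if
\[
d\beta\le1+\tau .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) and the sufficiency in (iii) follow from Theorem~\ref{th:recover}.

(ii) By (i), the path determines $S$ and the $k$-jet, so we may fix their values $s_0$ and $(x,x_1,\dots,x_k)$. Let $\mathcal A$ be the set of $A\in M_d^-$ with this jet. Given $\sA=A$, the path has the law of $\phi_{(x,A,s_0)}+X'$, which is absolutely continuous with respect to the law $Q_A$ of $\phi_{(x,A,s_0)}+X$.

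For $A,\tilde A\in\mathcal A$, the difference of the two shots and its first $k$ derivatives vanish at $s_0$. Its Fourier transform is thus $O((1+|\lambda|)^{-k-2})$, and it belongs to $\W^\sigma$ because $\sigma<k+3/2$. As $\W^\sigma$ is separable, \eqref{eq:tv} shows that $\{Q_A:A\in\mathcal A\}$ is separable in total variation. It is therefore dominated by one probability measure. Bayes' formula now gives a posterior that is absolutely continuous with respect to the prior.

For $x\ne0$, the map $A\mapsto(Ax,\dots,A^{k+1}x)$ is a submersion wherever $x,\dots,A^kx$ are linearly independent, which holds for almost every $A$. Since $\pi$ has a density, so has the conditional law of $\sA^{k+1}\sx$ given the $k$-jet. This proves (ii).

(iii) Suppose that the conditional laws coincide for one $t$, hence by stationarity for all $t$. For $v>t$, $E(e^{iu^*X_v}\mid\F_t^\Lambda)$ is a nonzero constant times $\exp(iu^*X_v^{(t)})$. So the path determines $X_v^{(t)}$. Let $t'\uparrow s_0$ and $t\downarrow s_0$ through the rationals. For rational $v>s_0$,
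\[
X_v^{(t)}-X_v^{(t')}\to e^{\sA(v-s_0)}\sx\qquad\text{in }P_{s_0}\text{-probability}.
\]
By Lemma~\ref{le:tag} the path determines the tagged shot, and thus $\sA^{k+1}\sx$. By (ii) this forces $k\ge d$.
\end{proof}

\begin{Remark}
The absence of a Gaussian part is essential in Theorem~\ref{th:recover}. A nondegenerate Gaussian part of $\Lambda$ contributes a stationary Gaussian process with spectral density at least $c(1+\lambda^2)^{-1}I_d$, whose Cameron--Martin space contains $\W^1$. The proof of (ii) then shows that the law of $\sA$ given the path, $S$ and $\sx$ is absolutely continuous with respect to $\pi$.
\end{Remark}

\subsection{An example and the detection of long memory}

\begin{Example}\label{ex}
Let $A=-a(I_d+U)$, where $U$ is uniform on $\{\|U\|\le1/2\}$ and $a$ is independent of $U$, with density proportional to $a^{\alpha-1}(1+a)^{-\alpha-\tau}$ for some $\alpha>1$. Then $\|e^{At}\|\le e^{-at/2}$, and (S2) and (S3) hold, the latter on a narrow cone around $-I_d$. For normal inverse Gaussian noise (S1) holds with $\beta=1$. The history is then as good as the L\'evy basis for prediction if and only if $\tau\ge d-1$. For $d=1$ and tempered $\beta$-stable noise the criterion is $\beta\le1+\tau$. In that case the autocovariance decays like $h^{1-\alpha}$, so there is long memory for $\alpha<2$. The memory parameter does not enter the criterion.
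\end{Example}

The memory is a property of $\pi$ near zero. Whether it can be seen in a bounded time interval is nevertheless decided by $\pi$ near infinity.

\begin{Theorem}\label{th:memory}
Let $d=1$. For $i=0,1$ let $X^i$ be generated by $(\gamma,0,\nu,\pi_i)$ and satisfy {\rm(S)}. Assume that $\pi_0\ne\pi_1$, and that they agree on $(-\infty,-R_0)$ for some $R_0>0$. For every $T>0$, the laws of $X^0$ and $X^1$ on $[0,T]$ are singular if $\beta\le1+\tau$, and equivalent if $\beta>1+\tau$.
\end{Theorem}

\begin{proof}
Call the points with $A<-R_0$ fast and the others slow. For $t\ge-1$ write
\[
X^i_t=Y_t+\tilde L_t+U^i_t .
\]
Here $Y$ is the part of \eqref{eq:supou} with $A<-R_0$, and $\tilde L_t=\Lambda([-R_0,0)\times(-1,t])$. The laws of $Y$ and $\tilde L$ do not depend on $i$. The process $Y$ is independent of $(\tilde L,U^i)$ and is itself a supOU process satisfying (S). Up to an affine function of $t$, $U^i$ is the Poisson integral over the slow points of
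\[
h_z(t)=\phi_z(t)-x1_{\{-1<s\le t\}},
\]
compensated for $|x|\le1$.

Let $\beta>1+\tau$, so that $\beta>1$, $H<1$ and $\sigma<3/2$. Take a smooth $\chi_0$ that equals one on $[0,T]$ and is supported in $(-1,T+1)$. For slow points,
\[
\|\chi_0h_z\|_\sigma\le C|x|e^{A|s|}1_{\{s\le T+1\}} .
\]
So the compensated integral of $\chi_0h_z$ converges in $L^2(\Omega;\W^\sigma)$, and the sum over $|x|>1$ converges absolutely in $\W^\sigma$. Hence $U^i$ agrees on $[0,T]$ with a random element of $\W^\sigma$. Condition on $(\tilde L,U^i)$ and apply Theorem~\ref{th:cm}(ii) to $Y$. It follows that on $[0,T]$ both laws are equivalent to that of $Y+\tilde L$.

Let $\beta\le1+\tau$, and observe $X^Z$ on $(0,T)$ for an independent fair coin $Z$. We show that the proof of Theorem~\ref{th:recover} with $k=1$ does not need to know $Z$. This is clear for Step 1, which gives the increments of $L$. In Step 3 the corrected difference is $\varepsilon^{-1}\Delta_J(X^Z-L)$, up to a constant that does not depend on $Z$. Apart from the tagged point, the slow points contribute $\varepsilon^{-1}\Delta_JU^Z$, evaluated at $\mu'$. This tends to zero in probability. Indeed, its compensated part has variance $O(\varepsilon)$ by \eqref{eq:local}, and the rest of $U^Z$ is almost surely twice continuously differentiable near $s_0$. Along a subsequence this term can be absorbed in $V_\varepsilon$. The noise from the fast points, including its centring, does not depend on $Z$. So Lemmas~\ref{le:average} and \ref{le:tag} show that the observation determines all points $(x,A,s)$ with $0<s<T$. There are infinitely many of them, and given $Z$ their marks $A$ are independent with law $\pi_Z$. Thus the observation determines $Z$.
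\end{proof}

\section{Positive semi-definite supOU processes}\label{sec:psd}

Let
\[
\Sigma_t=\int_{M_d^-}\int_{-\infty}^te^{A(t-s)}\Lambda(dA,ds)e^{A^*(t-s)}
\]
be as in \cite[Theorem 4.1]{BS}. Thus the underlying L\'evy process is a matrix subordinator with a logarithmic moment, and $\int\kappa^2/\rho\,d\pi<\infty$. This is a supOU process in $\mathbb S_d$ with the operators $\mathbf Ax=Ax+xA^*$, and jets are now formed with $\mathbf A$.

The order $d(d+1)/2$ is always sufficient. The order $1$ is sufficient if $\pi$ lives on one ray or on the diagonal matrices. It is also sufficient if $\pi$ lives on the symmetric matrices and $\nu$ on the positive definite ones, since $A\mapsto Ax+xA$ is then injective.

\begin{Theorem}\label{th:psd}
\begin{enumerate}
\item[\rm(i)] If $k\ge1$ is sufficient and
\begin{equation}\label{eq:psd}
\int_{M_d^-}\frac{\kappa(A)^2\nA^k}{\rho(A)}\,\pi(dA)<\infty,
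\end{equation}
then the past of $\Sigma$ determines all past shots. For $d=1$ this always applies.
\item[\rm(ii)] Let $\nu$ be the image under $(r,v)\mapsto rvv^*$ of the product of a measure on $(0,\infty)$ and the uniform law on the unit sphere. Assume {\rm(S)} with $\beta<1$. Then Theorem~\ref{th:threshold} holds for $\Sigma$. Its density statement refers to $\sA^{k+1}\mathsf v$, where $\sx=\|\sx\|\mathsf v\mathsf v^*$ and the sign of $\mathsf v$ is fixed measurably.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Apply Theorem~\ref{th:recover} and Remark~\ref{re:moment} with $\beta=1$, noting that $\|e^{\mathbf At}\|\le\kappa^2e^{-2\rho t}$ and $\|\mathbf A\|\le2\|A\|$. For $d=k=1$, with $\kappa=1$ and $\rho=-A$, \eqref{eq:psd} is the existence condition.

(ii) The shot of $(rvv^*,A,0)$ is $ry(t)y(t)^*$ with $y(t)=e^{At}v$. Since $w\mapsto wv^*+vw^*$ is injective, Leibniz' rule shows that the $k$-jet carries the same information as $(r,v,Av,\dots,A^kv)$. In particular, $d$ is sufficient. The proof of Theorem~\ref{th:threshold} therefore applies once \eqref{eq:tv} is known for $\Sigma$ and $\mathbb S_d$-valued $f$ when $H<d$.

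In the proof of Theorem~\ref{th:cm}(i) take $\ell=\ell(v,B)$, and let $\psi(v,B;t)w$ be $\chi(B)$ times the derivative of $e^{Bt}vv^*e^{B^*t}$ in the direction $w\ell^*$. The bound \eqref{eq:psi} still follows from \eqref{eq:fix}. As $v$ is uniform up to sign under every $\nu_j$, we may include an average over $v$ in the definition of $Q$ and in \eqref{eq:dual}. Steps 2 and 3 are then unchanged. It remains to show that this averaged $Q$ is positive definite at $\lambda=0$.

Put $P=\int_0^\infty e^{Bt}vv^*e^{B^*t}dt$, so that $BP+PB^*=-vv^*$. Its derivative $\dot P$ in the direction $w\ell^*$ solves
\[
B\dot P+\dot PB^*=-w(P\ell)^*-(P\ell)w^* .
\]
We have to show that these $\dot P$ span $\mathbb S_d$ as $v$, $w$ and $B\in\{\chi\ne0\}$ vary. They are rational in $B$ and homogeneous in $v$. So the span is the same when $B$ ranges over $M_d^-$ and $v$ over $\R^d\setminus\{0\}$. It is nonzero, because $P$ is positive definite and $\ell\ne0$ when $v$ is cyclic for $B$. Replacing $(B,v)$ by $(DBD^{-1},Dv)$ shows that it is invariant under $x\mapsto DxD^*$ for invertible $D$, and by continuity for all $D$. Taking $D$ of rank one, we see that it contains all matrices $ww^*$. Hence it is $\mathbb S_d$.
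\end{proof}

\section{Application to stochastic volatility}\label{sec:appl}

Consider the model of \cite[Section 5.2]{BS} on the whole time axis,
\[
dY_t=(b_0+\Sigma_tb_1)\,dt+\Sigma_t^{1/2}\,dW_t+\mathbf b\,dL_t .
\]
Here $b_0,b_1\in\R^d$, $\mathbf b:\mathbb S_d\to\R^d$ is linear, and $W$ is a Brownian motion independent of $\Lambda$. Let $\mathscr H_t$ be generated by the increments of $Y$ up to time $t$, and $\mathscr G_t$ by $\Lambda$ and the increments of $W$ up to time $t$.

\begin{Corollary}\label{co:sv}
Under the assumptions of Theorem~\ref{th:psd}(i), the conditional laws of $(Y_v-Y_t)_{v>t}$ given $\mathscr H_t$ and given $\mathscr G_t$ coincide. Under the assumptions of Theorem~\ref{th:psd}(ii), they coincide if and only if $d\beta\le1+\tau$.
\end{Corollary}

\begin{proof}
In both cases $\int\kappa^2d\pi<\infty$, so $\Sigma$ is locally bounded by \cite[Theorem 4.3(ii)]{BS}. The continuous quadratic variation of $Y$ is $\int\Sigma_s\,ds$. As $\Sigma$ is continuous in probability, the increments of $Y$ on an interval determine $\Sigma$ there.

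The future increments of $Y$ are a function of the shots started before $t$ and of the noise after $t$, which is independent of $\mathscr G_t$. If the past of $\Sigma$ determines these shots, the two conditional laws therefore agree.

Conversely, suppose that they agree in case (ii). Then so do the conditional laws of $\Sigma_v$ for $v>t$. Hence the part $\Sigma_v^{(t)}$ of $\Sigma_v$ that is due to $\Lambda$ before $t$ is $\mathscr H_t$-measurable. Since $\Sigma$ determines $L$, it follows that $\Sigma_v^{(t)}$ is determined by $(\Sigma,W)$. By the independence of $W$ and $\Lambda$ it is determined by $\Sigma$ alone. As in the proof of Theorem~\ref{th:threshold}(iii), this forces $d\beta\le1+\tau$.
\end{proof}

Thus the conditional Fourier transform given the L\'evy basis, equation (5.3) in \cite{BS}, is also the transform given the price history. This holds in every univariate model, and for all the Gamma specifications mentioned in Remark~\ref{re:moment}. The term that is calibrated there separately for each maturity is then a function of past prices. On the other hand, the assumptions made in \cite{BS} do not guarantee this in general. Take $\pi$ as in Example~\ref{ex} with $d=3$ and $\tau=3/2$, and $\nu$ as in Theorem~\ref{th:psd}(ii) with $\beta=9/10$. All conditions of \cite[Theorem 4.3]{BS} are met, and the two conditional laws differ.

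\section{Conclusion}

Under condition \eqref{eq:V} with a sufficient order, the history of a supOU process without Gaussian part contains everything in the L\'evy basis that matters for its future. For the power-law class (S), the single exponent $(1+\tau)/\beta$ decides how much of each shot is visible, and in the infinite variation case it also identifies the admissible square integrable shifts.

Three questions are left open. We have not computed the predictive law in the phase $H<d$. Our negative results use a density for $\pi$, and countable superpositions with heavy-tailed $\pi$ are not covered by them. Finally, all results concern continuous observation. How fast the predictive law is approached under high-frequency sampling remains to be determined.

\end{document}
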